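# A short proof of the space-time HWI inequality by cyclic exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Lu proved a space-time HWI inequality for finite-action solutions of controlled kinetic equations with a semiconvex potential. We give a shorter proof of the full theorem. The new ingredient is an explicit coupling in which nearby particles exchange their optimal-transport targets around a cycle. It needs no regularity of the density, so the key differential inequality can be proved on the given path, without approximation. The kinetic evolution variational inequality of Li and Lu follows as well.

## 1. Statement and context

Let $U\in C^1(\mathbb R^d)$ satisfy, for some $K\in\mathbb R$ and all $x,y$,
$$\nabla U(x)\cdot(y-x)\le U(y)-U(x)-\tfrac K2|x-y|^2. \tag{1}$$
For smooth $U$ this says $\nabla^2U\succeq K\,\mathrm{Id}$. Assume that $\mu_x=e^{-U}dx$, after adding a constant to $U$, belongs to the space $\mathcal P_2$ of probability measures with finite second moment. Let $\gamma$ be the standard Gaussian measure, and put
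$$\mu=\mu_x\otimes\gamma,\qquad z=(x,v),\qquad L=v\cdot\nabla_x-\nabla U\cdot\nabla_v .$$
We identify absolutely continuous measures with their Lebesgue densities.

A *finite-action path* is a narrowly continuous curve of probability measures $\nu_t=g_t\mu=\varrho_t\,dz$, $0\le t\le T$, with $\nu_0\in\mathcal P_2$ and $\operatorname{Ent}(\nu_0|\mu)<\infty$, such that some Borel field $A$ satisfies
$$\partial_t\varrho+L\varrho+\operatorname{div}_v(\varrho A)=0\ \text{ in distributions},\qquad \int_0^T\!\!\int|A_t|^2\,d\nu_t\,dt<\infty. \tag{2}$$
This is the equation $(\partial_t+L)g=\nabla_v^*W$ of [LL2], with $W=gA$.

Write $\varrho_t(x,v)=p_t(x)\eta_t^x(v)$, where $p_t$ is the position marginal. Then $H(t):=\operatorname{Ent}(\nu_t|\mu)=H_x(t)+H_v(t)$, where
$$H_x(t)=\operatorname{Ent}(p_t|\mu_x),\qquad H_v(t)=\int\operatorname{Ent}(\eta_t^x|\gamma)\,p_t(x)\,dx.$$
The velocity Fisher information is
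$$I_v(t)=4\int|\nabla_v\sqrt{g_t}|^2d\mu=\int|2\nabla_v\sqrt{\varrho_t}+v\sqrt{\varrho_t}|^2dz .$$
Fix $\sigma\in\mathcal P_2(\mathbb R^d)$ with $H_\sigma:=\operatorname{Ent}(\sigma|\mu_x)<\infty$. Let $\nabla\phi_t$ be the optimal map from $p_t$ to $\sigma$, and set
$$\xi_t(x)=x-\nabla\phi_t(x),\qquad \mathcal D(t)=\tfrac12W_2^2(p_t,\sigma),\qquad \mathcal C(t)=\int v\cdot\xi_t\,d\nu_t .$$
The function $\mathcal C$ is the *Wasserstein current*. With $\langle\cdot\rangle$ denoting the average over $[0,T]$, put
$$W_x^2=\langle2\mathcal D\rangle,\qquad W_v^2=\Big\langle\int W_2^2(\eta_t^x,\gamma)\,p_t\,dx\Big\rangle,\qquad \mathcal A_T=\inf_A\Big\langle\int|A_t|^2d\nu_t\Big\rangle,$$
where the infimum is over all $A$ satisfying (2).

**Theorem 1.** *Let $\nu$ be a finite-action path with $\int_0^TI_v\,dt<\infty$. Then $\nu\in C([0,T];\mathcal P_2)$, the entropy $H(t)$ is finite for every $t$, the current $\mathcal C$ is continuous on $[0,T]$, and*
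$$\langle H\rangle-H_\sigma\le\frac{\mathcal C(0)-\mathcal C(T)}T+W_x\sqrt{\mathcal A_T}+3W_v\sqrt{\langle I_v\rangle}-\frac K2W_x^2-\frac32W_v^2. \tag{3}$$

For $U\in C^\infty$ this is due to Li and Lu. The case $\sigma=\mu_x$ is their main theorem [LL2, Theorem 1.1], and they also treat general $\sigma$.

### Previous proofs

Lu [Lu] introduced the current to prove sharp entropy decay for Langevin dynamics. Li and Lu extended the method to controlled paths in [LL1]. The only proof of Theorem 1 that I know is the one in [LL2].

That proof first establishes a differential inequality for $\mathcal C$ along smooth paths. It uses the Wasserstein acceleration inequality of [LL1], which follows the flow of the conditional mean velocity, and a BV integration by parts from [Lu]. It then reaches general paths by conditioning trajectories, smoothing in phase space, smoothing in time, changing the reference measure and mixing with equilibrium. The action, two entropies and the weighted displacements must all be shown to converge.

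Related inequalities for particular Hamiltonian samplers appear in [MSWW, Appendix C] and [B]. These arguments also use the flow of the conditional mean velocity, for regular or smoothed laws.

### What is new

Two steps replace the acceleration inequality, the BV calculus and the whole approximation scheme.

1. A **cyclic exchange of targets** (Lemma 3) gives the sharp second-order estimate at a fixed time, for any density with finite second moment.
2. Semiconvexity is applied **on each trajectory, before taking expectations** (Proposition 6). The force $\nabla U$, which need not be integrable, then disappears.

As by-products, $U\in C^1$ suffices, and the differential inequality needs no assumption on the Fisher information.

Lemmas 5 and 7 supply the trajectories and the finiteness of the entropy. They are shorter variants of arguments in [LL2, Appendix A] and are proved in full. Lemma 7 contains the only mollification. It proves an upper bound, so the exact entropy chain rule of [LL2] is not needed.

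### Classical results used

We use three standard results. Each of them, or a stronger form, is also used in [LL2].

**(F1) Brenier, Alexandrov, McCann** [V, Theorems 2.12 and 4.8]. Let $p,\sigma\in\mathcal P_2(\mathbb R^d)$ have densities. Their optimal coupling is unique and is induced by $\nabla\phi$ with $\phi$ convex. For $p$-a.e. $x$ there is a positive definite matrix $G(x)$ such that
$$\phi(x+u)=\phi(x)+\nabla\phi(x)\cdot u+\tfrac12u\cdot G(x)u+o(|u|^2),\qquad p(x)=\sigma(\nabla\phi(x))\det G(x).$$

**(F2) Superposition** [AGS, Theorem 8.2.1]. Let $m_t$ be a narrowly continuous curve of probability measures on $\mathbb R^N$ with $\partial_tm+\operatorname{div}(bm)=0$ and $\int_0^T\!\int|b|^2dm_t\,dt<\infty$. Then the $m_t$ are the time marginals of a random absolutely continuous solution of $\dot Z_t=b_t(Z_t)$.

**(F3) Gaussian HWI** [OV]. If $\eta=f\gamma\in\mathcal P_2$ and $I=4\int|\nabla\sqrt f|^2d\gamma<\infty$, then
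$$\operatorname{Ent}(\eta|\gamma)\le W_2(\eta,\gamma)\sqrt I-\tfrac12W_2^2(\eta,\gamma).$$

We also record an elementary integrability fact. Let $\nu=\varrho\,dz\in\mathcal P_2$. In
$$\log(d\nu/d\mu)=\log\varrho+U+\tfrac12|v|^2+\text{const},$$
every term has a $\nu$-integrable negative part, by (1) and the bound
$$s\log_-s\le|z|^2s+e^{-|z|^2}\qquad(s\ge0). \tag{4}$$
So $\operatorname{Ent}(\nu|\mu)<\infty$ if and only if $\log\varrho$ and $U$ are both $\nu$-integrable. Applying this to $\nu_0$ and to $\sigma\otimes\gamma$ gives $\log\varrho_0,\,U\in L^1(\nu_0)$ and $U\in L^1(\sigma)$.

Below, $\|\cdot\|$ is the $L^2$ norm of a random vector. The constant $C$ may depend on the data, but not on $t,h,n,\varepsilon$.

## 2. The estimate at a fixed time

For a random vector $X\in L^2$ with a density, let $\mathsf Y(X)=\nabla\phi(X)$ be its optimal partner of law $\sigma$. Write $W_2(X,\sigma)=\|X-\mathsf Y(X)\|$. We first recall the standard stability property.

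**Lemma 2.** *If $X_k\to X$ in $L^2$ and all these vectors have densities, then $\mathsf Y(X_k)\to\mathsf Y(X)$ in $L^2$.*

*Proof.* Put $Y_k=\mathsf Y(X_k)$ and $Y=\mathsf Y(X)$. The triangle inequality gives
$$\|X-Y_k\|\le W_2(X,\sigma)+2\|X-X_k\|.$$
The laws of $(X,Y,Y_k)$ are tight. Under any limit law, with coordinates $(x,y,y')$, both $(x,y)$ and $(x,y')$ are optimal couplings, so $y=y'$ by (F1). Hence $Y_k\to Y$ in probability. The convergence holds in $L^2$ because all the $Y_k$ have law $\sigma$. ∎

In the rest of this section, $(X,V)\in L^2$ has density $p(x)\eta^x(v)$. Let $\Sigma(x)$ be the covariance matrix of $\eta^x$, let $\phi,G$ be as in (F1), and let $Y=\nabla\phi(X)$. After a free flight of duration $h$, choosing new targets optimally saves the cost
$$\Delta(h)=\|X+hV-Y\|^2-W_2^2(X+hV,\sigma)\ge0 .$$

**Lemma 3 (cyclic exchange).** $\displaystyle\liminf_{h\downarrow0}h^{-2}\Delta(h)\ge\mathbb E\operatorname{tr}\big(\Sigma(X)G(X)\big)$.

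*Proof.* Fix $n\ge2$ and consider the probability density
$$f(x,v_1,\dots,v_n)=p(x)\,\eta^x(v_1)\cdots\eta^x(v_n).$$
Put $\bar v=\frac1n\sum_i v_i$ and $x'=x+h(v_1-\bar v)$, and define the linear map
$$R_h(x,v_1,\dots,v_n)=(x',v_2,\dots,v_n,v_1).$$
It preserves $\bar v$. Since $\sum_i(v_i-\bar v)=0$, we have $R_h^n=\mathrm{Id}$, so $R_h$ preserves Lebesgue measure. Therefore
$$f_h=\min_{0\le k<n}f\circ R_h^k$$
is the density of an $R_h$-invariant measure, and $0\le f_h\le f$. Moreover $f\circ R_0=f$, so
$$\|f-f_h\|_{L^1}\le\sum_{k<n}\|f\circ R_0^k-f\circ R_h^k\|_{L^1}\longrightarrow0\qquad(h\to0).$$
The last convergence is clear for continuous compactly supported functions, and extends to $L^1$ by density.

Now send $x+hv_1$ to $\nabla\phi(x')$ on the mass $f_h$, and to $\nabla\phi(x)$ on the remaining mass $f-f_h$. By invariance, $x'$ and $x$ have the same distribution under $f_h$. Hence this is a coupling of the law of $X+hV$ with $\sigma$. Compare its cost with $\|X+hV-Y\|^2$, using $x+hv_1=x'+h\bar v$:
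$$\begin{aligned}
\tfrac12\Delta(h)&\ge\int(x'+h\bar v)\cdot\big(\nabla\phi(x')-\nabla\phi(x)\big)\,f_h\\
&=\int(x-x')\cdot\nabla\phi(x)\,f_h\\
&=\int\big[\phi(x')-\phi(x)-\nabla\phi(x)\cdot(x'-x)\big]\,f_h .
\end{aligned}$$
The two equalities use invariance, applied to $(x+h\bar v)\cdot\nabla\phi(x)$ and to $\phi(x)$ respectively. Both functions are integrable. For $\phi$, this is because it lies between an affine function and $\phi(x_0)+\nabla\phi(x)\cdot(x-x_0)$, for any $x_0$ in its domain.

The last bracket is nonnegative by convexity. By (F1), at $f$-almost every point it equals
$$\tfrac{h^2}2(v_1-\bar v)\cdot G(x)(v_1-\bar v)+o(h^2).$$
Every sequence $h\to0$ has a subsequence along which $f_h\to f$ a.e. Fatou's lemma therefore gives
$$\liminf_{h\downarrow0}h^{-2}\Delta(h)\ge\int(v_1-\bar v)\cdot G(x)(v_1-\bar v)\,f=\Big(1-\frac1n\Big)\mathbb E\operatorname{tr}(\Sigma G).$$
Let $n\to\infty$. ∎

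The right side is converted into entropies by a Gaussian comparison, as in [Lu, LL2]. Here $H_x$ and $H_v$ refer to the law of $(X,V)$.

**Corollary 4.** *If $U(X)\in L^1$, then, with both sides in $(-\infty,+\infty]$,*
$$\liminf_{h\downarrow0}h^{-2}\Delta(h)+2H_v\ge\mathbb E\big[|V|^2+U(Y)-U(X)\big]+H_x-H_\sigma .$$

*Proof.* Let $\mathcal N^x$ be the Gaussian with the same mean as $\eta^x$ and with covariance $G(x)^{-1}$. Then
$$0\le2\operatorname{Ent}(\eta^x|\mathcal N^x)=2\operatorname{Ent}(\eta^x|\gamma)-\int|v|^2d\eta^x+\operatorname{tr}(\Sigma G)-\log\det G .$$
By the Jacobian equation in (F1),
$$\log\det G(X)=\log\frac{p}{\mu_x}(X)-\log\frac{\sigma}{\mu_x}(Y)+U(Y)-U(X).$$
The first term on the right has an integrable negative part, and the others are integrable. Take expectations and apply Lemma 3. ∎

## 3. Trajectories

As in [LL2], use (1) to choose $c$ so large that
$$\mathcal E(z):=U(x)+c(1+|x|^2)+\tfrac12|v|^2\ge1+\tfrac12|z|^2 .$$
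Then $|U|\le C\mathcal E$, $L\mathcal E=2c\,x\cdot v$ and $\nabla_v\mathcal E=v$.

Take a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The cutoffs $\chi_n=\chi(n^{-1}\log\mathcal E)\in C_c^1$ equal $1$ on any given compact set for large $n$, and
$$|L\chi_n|+|\nabla_v\chi_n|+|\Delta_v\chi_n|\le C/n. \tag{5}$$

**Lemma 5.** *For a finite-action path there is a process $Z_t=(X_t,V_t)$ of law $\nu_t$, with absolutely continuous trajectories, such that*
$$\dot X_t=V_t,\qquad\dot V_t=-\nabla U(X_t)+a_t,\qquad a_t:=A_t(Z_t),$$
*and $\mathbb E\sup_{t\le T}\mathcal E(Z_t)<\infty$. In particular, $t\mapsto Z_t$ is continuous in $L^2$ and $t\mapsto U(X_t)$ is continuous in $L^1$.*

*Proof.* The drift $b=(v,-\nabla U+A)$ need not be integrable. Following an idea of [ACF, Section 5], we first send infinity to a point. Put
$$\iota(z)=\sum_nc_n\chi_n(z)\,(1,z)\in\mathbb R^{1+2d}.$$
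Choose $c_n>0$ decreasing so fast that $\iota$ is $C^1$, vanishes at infinity, and satisfies $|D\iota|\,(1+|v|+|\nabla U|)\le1$. Then $|D\iota\,b|\le1+|A|$. The map $\pi(s,y)=y/s$, smooth on $\{s>0\}$, is a left inverse of $\iota$. The image $M$ of $\iota$ lies in $\{s>0\}$, and $M\cup\{0\}$ is compact.

For $\zeta\in C_c^\infty(\mathbb R^{1+2d})$, test (2) with $\chi_n\,(\zeta\circ\iota)$ and let $n\to\infty$, using (5). This shows that $\iota_\#\nu_t$ solves the continuity equation with the square-integrable drift equal to $(D\iota\,b)\circ\pi$ on $M$ and to $0$ elsewhere. Let $\hat Z$ be the process given by (F2). Almost surely it starts in $M$, and it stays in $M\cup\{0\}$ because it lies in $M$ at all rational times.

Put $a_t=A_t(\pi(\hat Z_t))$ if $\hat Z_t\in M$, and $a_t=0$ otherwise. Until $\hat Z$ hits $0$, the process $Z=\pi(\hat Z)$ solves $\dot Z=b(Z)$, so
$$\tfrac d{dt}\mathcal E(Z_t)=2c\,X_t\cdot V_t+a_t\cdot V_t\le C\mathcal E(Z_t)+|a_t|^2 .$$
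By Gronwall's lemma,
$$\mathcal E(Z_t)\le e^{CT}\Big(\mathcal E(Z_0)+\int_0^T|a_s|^2ds\Big),$$
and the right side has finite expectation. Thus $Z$ almost surely stays bounded, and $\hat Z=\iota(Z)$ never hits $0$. The continuity statements follow by dominated convergence. ∎

## 4. The differential inequality

**Proposition 6.** *Along every finite-action path, $\mathcal D\in C^1([0,T])$ and $\mathcal D'=\mathcal C$. The function $\mathcal C$ is the sum of a nonincreasing function and an absolutely continuous one. For a.e. $t$, with both sides in $(-\infty,+\infty]$,*
$$\mathcal C'(t)+H_x(t)-H_\sigma+K\mathcal D(t)\le2H_v(t)+\int A_t\cdot\xi_t\,d\nu_t. \tag{6}$$

*Proof.* Take $Z$ from Lemma 5 and put $Y_t=\mathsf Y(X_t)$. By Lemma 2, the functions
$$\mathcal D(t)=\tfrac12\|X_t-Y_t\|^2,\qquad\mathcal C(t)=\mathbb E\,V_t\cdot(X_t-Y_t)$$
are continuous. Along each trajectory and for every $y$, (1) gives
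$$\frac{d^2}{ds^2}\frac{|X_s-y|^2}2\le Q_s(y):=|V_s|^2+U(y)-U(X_s)-\frac K2|X_s-y|^2+a_s\cdot(X_s-y).$$
This is the heavy-ball inequality that [LL2] presents as an analogy.

Let $Y$ be any random vector of law $\sigma$. Then $\mathbb E|Q_s(Y)|\le k(s):=C(1+\|a_s\|)$, where $k\in L^1(0,T)$ does not depend on $Y$. Since $\mathcal D(t+h)\le\frac12\|X_{t+h}-Y\|^2$, Taylor's formula gives, for $h$ of either sign,
$$\mathcal D(t+h)\le\tfrac12\|X_t+hV_t-Y\|^2-\tfrac{h^2}2\|V_t\|^2+\int_t^{t+h}(t+h-s)\,\mathbb EQ_s(Y)\,ds. \tag{7}$$
We use (7) twice.

*Keep the targets.* For $Y=Y_t$, the first two terms on the right of (7) add up to $\mathcal D(t)+h\mathcal C(t)$. With $\kappa(t)=\int_0^t(t-s)k(s)\,ds$, we obtain
$$(\mathcal D-\kappa)(t+h)\le(\mathcal D-\kappa)(t)+h\,(\mathcal C-\kappa')(t)\qquad\text{for all }t,\,t+h\in[0,T].$$
So $\mathcal D-\kappa$ is concave, with the continuous supergradient $\mathcal C-\kappa'$. Hence $\mathcal D'=\mathcal C$, and $\mathcal C-\kappa'$ is nonincreasing.

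*Exchange the targets.* Almost every $t\in(0,T)$ is both a differentiability point of $\mathcal C$ and a Lebesgue point of the $L^2$-valued map $s\mapsto a_s$. Fix such a $t$. For $h>0$, use (7) with $Y^h=\mathsf Y(X_t+hV_t)$, which is defined because $Z_t$ has a density. If $\Delta$ is the saving for $(X_t,V_t)$, then (7) reads
$$\frac{2}{h^2}\big[\mathcal D(t+h)-\mathcal D(t)-h\mathcal C(t)\big]+\frac{\Delta(h)}{h^2}\le\frac2{h^2}\int_t^{t+h}(t+h-s)\,\mathbb EQ_s(Y^h)\,ds .$$
As $h\downarrow0$, the first term tends to $\mathcal C'(t)$. On the right, $Y^h\to Y_t$ in $L^2$ by Lemma 2, and $\mathbb EU(Y^h)=\mathbb EU(Y_t)$. By the continuity in Lemma 5 and the choice of $t$, the right side tends to $\mathbb EQ_t(Y_t)$. Therefore
$$\mathcal C'(t)+\liminf_{h\downarrow0}\frac{\Delta(h)}{h^2}\le\mathbb E\big[|V_t|^2+U(Y_t)-U(X_t)\big]-K\mathcal D(t)+\int A_t\cdot\xi_t\,d\nu_t .$$
Add $2H_v(t)$ to both sides and apply Corollary 4. The finite expectation cancels, leaving (6). ∎

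## 5. Finite entropy and the proof of Theorem 1

**Lemma 7.** *If a finite-action path has $\int_0^TI_v\,dt<\infty$, then $\sup_{t\le T}H(t)<\infty$.*

*Proof.* By Lemma 5, it suffices to bound $\int\varrho_t\log\varrho_t$ from above. The hypothesis and Lemma 5 give $\nabla_v\varrho=S\varrho$ with $S\in L^2(dt\,d\nu_t)$. Put $B=1+|A|+|S|$.

We use the sheared mollifier of [BMQ, LL2]. Let $\theta\in C_c^\infty(\mathbb R^{2d})$ be a probability density, and set
$$\theta_t(x,v)=\varepsilon^{-2d}\,\theta\Big(\frac{x-tv}\varepsilon,\frac v\varepsilon\Big),\qquad r_t(z)=(\theta_t*\varrho_t)(z)=\mathbb E\,\theta_t(z-Z_t).$$
The function $r$ is smooth in $z$ and absolutely continuous in $t$, locally uniformly in $z$. Since $(\partial_t+v\cdot\nabla_x)\theta_t=0$, differentiating along trajectories gives
$$\partial_tr+Lr+\operatorname{div}_vF=0,\qquad F_t(z)=\mathbb E\big[\theta_t(z-Z_t)\big(a_t+\nabla U(x)-\nabla U(X_t)\big)\big]. \tag{8}$$

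Fix $n$. For small $\varepsilon$, we have $|\nabla U(x)-\nabla U(X_t)|\le1$ whenever $z\in\operatorname{supp}\chi_n$ and $\theta_t(z-Z_t)\neq0$. On $\operatorname{supp}\chi_n$ we therefore have
$$r,\ |F|,\ |\nabla_vr|\ \le\ \theta_t*(B\varrho),\qquad\big(\theta_t*(B\varrho)\big)^2\le r\;\theta_t*(B^2\varrho), \tag{9}$$
where the last bound is Cauchy–Schwarz.

Truncate the logarithm at the level $n$ that matches (5):
$$\beta_n(s)=\int_0^s\log\frac{u+e^{-n}}{1+e^{-n}u}\,du .$$
Then $|\beta_n'|\le n$, $0\le s\beta_n''(s)\le1$ and $\beta_n'(1)=0$. Consequently
$$|\beta_n(s)|\le ns,\qquad-s-s\log_-s\le\beta_n(s)\le s\log_+s. \tag{10}$$
By (8) and integration by parts,
$$\frac d{dt}\int\chi_n\beta_n(r)=\int\Big[\beta_n(r)L\chi_n+\beta_n'(r)F\cdot\nabla_v\chi_n+\chi_n\beta_n''(r)F\cdot\nabla_vr\Big]. \tag{11}$$
By (5) and (9), the right side is at most $C\int B_t^2\,d\nu_t$. Integrate in time, and at time $0$ apply Jensen's inequality to the convex function $s\log_+s$:
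$$\int\chi_n\beta_n(r_t)\le\int\varrho_0\log_+\varrho_0+C\int_0^T\!\!\int B_s^2\,d\nu_s\,ds<\infty .$$
For each $t$, let $\varepsilon\to0$, using that $r_t\to\varrho_t$ in $L^1$ and that $\beta_n$ is Lipschitz. Then let $n\to\infty$. Since $\beta_n(s)\to s\log s-s$, Fatou's lemma, justified by (10) and (4), gives the required bound. ∎

**Proof of Theorem 1.** Lemma 5 gives continuity in $\mathcal P_2$. Lemma 7 gives bounded entropy, and Proposition 6 gives continuity of $\mathcal C$. Adding $H_v$ to both sides of (6) yields
$$\mathcal C'+H-H_\sigma+K\mathcal D\le3H_v+\int A_t\cdot\xi_t\,d\nu_t\qquad\text{a.e.} \tag{12}$$
Since $\mathcal C$ is nonincreasing up to an absolutely continuous function, $\mathcal C'\in L^1$ and
$$\mathcal C(T)-\mathcal C(0)\le\int_0^T\mathcal C'\,dt .$$
For the same reason, (12) also holds in distributions.

Now average (12) over $[0,T]$. By Cauchy–Schwarz, and by (F3) applied to each $\eta_t^x$,
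$$\Big\langle\int A_t\cdot\xi_t\,d\nu_t\Big\rangle\le W_x\Big\langle\int|A_t|^2d\nu_t\Big\rangle^{1/2},\qquad\langle H_v\rangle\le W_v\sqrt{\langle I_v\rangle}-\tfrac12W_v^2 .$$
Taking the infimum over $A$ gives (3). ∎

## 6. The kinetic evolution variational inequality

This section is not needed for Theorem 1. It recovers the second main result of Li and Lu [LL2, Theorem 1.2].

**Corollary 8.** *Let $U$ also be smooth, and let $\lambda>0$. Let $\nu_t$ be the law of the Langevin process*
$$dX=V\,dt,\qquad dV=-(\nabla U(X)+\lambda V)\,dt+\sqrt{2\lambda}\,d\mathsf B,$$
*where $\mathsf B$ is Brownian motion, $\nu_0\in\mathcal P_2$ and $\operatorname{Ent}(\nu_0|\mu)<\infty$. Then $\mathcal D\in C^1([0,\infty))$, $\mathcal D'=\mathcal C$, and, in distributions on $(0,\infty)$,*
$$\mathcal D''+\lambda\mathcal D'+H-H_\sigma+K\mathcal D\le3H_v\le\tfrac32I_v .$$

*Proof.* Fix $T$, and let $Z$ now denote this diffusion. We have $(L+\lambda\Delta_v-\lambda v\cdot\nabla_v)\mathcal E\le C\mathcal E$. So Itô's formula and Gronwall's lemma give nonexplosion and $\sup_{t\le T}\mathbb E\,\mathcal E(Z_t)<\infty$. For a fixed Brownian path, $Z_0\mapsto Z_t$ is an ODE flow followed by a translation, hence a local diffeomorphism on its domain. Thus every $\nu_t$ has a density $\varrho_t$.

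We next show that $\int_0^TI_v\,dt<\infty$. By Itô's formula, (8) holds with $a=-\lambda V$ and with $\lambda\Delta_vr$ on the right side. The bounds (9) on $r$ and $F$ hold with $B=1+\lambda|v|$. Identity (11) acquires the extra terms
$$\lambda\int\beta_n(r)\Delta_v\chi_n-\lambda\int\chi_n\beta_n''(r)|\nabla_vr|^2 .$$
The first is bounded by (5) and (10). Half of the second absorbs the gradient in (11), since
$$F\cdot\nabla_vr\le\tfrac\lambda2|\nabla_vr|^2+\tfrac1{2\lambda}|F|^2 .$$
Integrate in time, and bound $\int\chi_n\beta_n(r_T)$ from below by (10) and (4). For sufficiently small $\varepsilon=\varepsilon_n\to0$, we obtain
$$\int_0^T\!\!\int\chi_n|\nabla_v\Psi_n(r)|^2\le C,\qquad\Psi_n(s):=\int_0^s\sqrt{\beta_n''(u)}\,du .$$
Since $\beta_n''(u)\le1/u$ and $\beta_n''(u)\to1/u$, we have $\Psi_n(r)\to2\sqrt\varrho$ in $L^2(dt\,dz)$. Weak lower semicontinuity gives $\nabla_v\sqrt\varrho\in L^2(dt\,dz)$, so $\int_0^TI_v\,dt<\infty$.

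The Fokker–Planck equation is therefore (2) with $A=-\lambda(v+\nabla_v\varrho/\varrho)$, and Theorem 1 applies. For a.e. $(t,x)$ we have $\int\nabla_v\varrho_t\,dv=0$, so $\int A_t\cdot\xi_t\,d\nu_t=-\lambda\mathcal C(t)$. Proposition 6 and the distributional form of (12) give the regularity and the first inequality. The second follows from (F3) by completing the square. ∎
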